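\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\vote}{\mathsf{vote}}
\newcommand{\slack}{\mathsf{slack}}

\begin{document}
\title{Popular Matchings and a Choice of Two Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Faenza, Kavitha, Powers, and Zhang proved that it is NP-complete to decide whether a bipartite graph with strict preference lists has a popular matching that is neither stable nor dominant. We give a short proof from the definitions. The reduction has a path on four nodes for each variable and a 4-cycle for each clause, and the assignments encoded by its popular matchings are exactly the solutions of the formula.

The same proof gives the hardness of deciding whether some popular matching has intermediate size. We also recover the hardness of popular matchings with two forced or forbidden elements, with weights, and in non-bipartite graphs.
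\end{abstract}

\section{Introduction}
\label{intro}

In the marriage model of Gale and Shapley~\cite{GS62}, each node of a bipartite graph ranks its neighbors in a strict order. A matching is \emph{stable} if no two adjacent nodes would both rather be matched to each other. It is \emph{popular} if no other matching beats it in a majority vote of the nodes. Stable matchings are popular~\cite{Gar75}, and they have minimum size among popular matchings~\cite{HK13}. At the other extreme are the \emph{dominant} matchings, which are the popular matchings that beat every larger matching~\cite{CK18}. A matching of either kind can be found in linear time~\cite{GS62,Kav14}.

The main theorem of Faenza, Kavitha, Powers, and Zhang~\cite{FKPZ19} says that it is NP-complete to tell whether there is any popular matching besides these. Their reduction shows more: it is hard to tell whether some popular matching has a size strictly between the two extremes.

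\smallskip

\noindent{\bf Our Contribution.}
We prove both statements by a new reduction (see Theorem~\ref{thm:main}). The idea is to use clauses of the form
\[ (x_1\to y_1)\ \vee\ (x_2\to y_2). \]
A formula made of such clauses always has the all-false and the all-true solution, just as a marriage instance always has a stable and a dominant matching. We let these trivial solutions correspond to each other, so no part of the graph is spent on ruling them out. A clause then needs only a 4-cycle, whose two perfect matchings select its two implications.

The analysis consists of a table with four rows and one election that is won by three votes to two. The only result that the hardness proof takes from the literature is the NP-hardness of 3SAT~\cite{Karp72}. In particular, it needs no characterization of popular or dominant matchings, no strong LP duality, and no theorem on which nodes are matched.

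\smallskip

\noindent{\bf Background and Related results.}
The reduction in~\cite{FKPZ19} is from 1-in-3 SAT. It has gadgets on four levels, with seven gadgets and 38 nodes per clause, and four further special nodes. It is analyzed through the connected components of the subgraph of popular edges.

The simplest earlier proof that we know is due to Cseh, Faenza, Kavitha, and Powers~\cite{CFKP22}. They have a gadget for each occurrence of a literal, and tie these gadgets together by consistency edges. They show that it is hard to find stable matchings with or without certain augmenting paths, and pass from there to popular matchings by means of the known structure theory, including the characterizations in~\cite{HK13,CK18}. As they point out, their reduction does not give the statement on intermediate sizes. It does give results that ours does not, such as the hardness of finding an unstable popular matching of minimum size.

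Several of our ingredients are known. The four-node path is the standard example of a popular matching that is not stable, and the 4-cycle with two stable matchings appears as a gadget in both~\cite{FKPZ19} and~\cite{CFKP22}. Witnesses of popularity come from~\cite{KMN11,Kav16}. Kavitha~\cite{Kav18} obtained hardness from witnesses that vanish on some gadgets and equal $\pm1$ on others. Excluding an edge by showing that it is slack for the witness of another matching is a device used in~\cite{FKPZ19}. Satisfiability by non-constant assignments was studied by Creignou and H\'ebrard~\cite{CH97}. What we add is the choice of clauses and the wiring that lets a single 4-cycle test a whole clause.

\smallskip

\noindent{\bf Organization of the paper.}
Section~\ref{prelims} has the definitions and one counting lemma. Section~\ref{sec:hardness} proves the main theorem. Section~\ref{sec:related}, which is not needed for that proof, derives further hardness results of~\cite{FKPZ19} from the same graph.

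\section{Preliminaries}
\label{prelims}

\subsection{Definitions}

Let $G=(V,E)$ be a graph, not necessarily bipartite, in which each node has a strict ranking of its neighbors. For a matching $M$, let $M(u)$ be the partner of $u$. If $u$ is unmatched we set $M(u)=u$, and every node ranks itself below all its neighbors. When $v$ is a neighbor of $u$ or $u$ itself, define
\[
\vote_u(v,M)=\begin{cases}
+1&\text{if $u$ prefers $v$ to $M(u)$,}\\
-1&\text{if $u$ prefers $M(u)$ to $v$,}\\
\phantom{+}0&\text{if $v=M(u)$.}
\end{cases}
\]
The margin of a matching $N$ over $M$ is $\Delta(N,M)=\sum_{u\in V}\vote_u(N(u),M)$. Note that $\Delta(M,N)=-\Delta(N,M)$. We say that $N$ \emph{beats} $M$ if $\Delta(N,M)>0$. An edge $uv$ \emph{blocks} $M$ if $\vote_u(v,M)=\vote_v(u,M)=1$.

\begin{definition}
A matching is \emph{stable} if no edge blocks it, and \emph{popular} if no matching beats it. It is \emph{dominant} if it is popular and beats every larger matching.
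\end{definition}

A popular matching is maximal, since adding an edge wins two votes and loses none. A popular matching that is perfect is dominant, since there is no larger matching.

\subsection{Certificates for popular matchings}

Given a matching $M$ and a map $\alpha\colon V\to\{0,\pm1\}$, define for each edge $uv$
\[
\slack(uv)=\bigl(\alpha(u)-\vote_u(v,M)\bigr)+\bigl(\alpha(v)-\vote_v(u,M)\bigr).
\]
We call the two brackets the \emph{shares} of $u$ and $v$ in this edge. The map $\alpha$ is a \emph{witness} of $M$ if it sums to zero, it vanishes on the unmatched nodes, and every edge has nonnegative slack. The next lemma is the easy direction of the duality in~\cite{KMN11,Kav16}.

\begin{lemma}
\label{lem:witness}
If $\alpha$ is a witness of $M$, then $\Delta(M,N)\ge\sum_{e\in N}\slack(e)$ for every matching $N$. Hence $M$ is popular, and it beats every matching that contains an edge of positive slack.
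\end{lemma}
\begin{proof}
As $\alpha$ sums to zero, we have $\Delta(M,N)=\sum_{u}\bigl(\alpha(u)-\vote_u(N(u),M)\bigr)$. The two endpoints of an edge $e\in N$ together contribute $\slack(e)$. A node $u$ that is unmatched in $N$ contributes $\alpha(u)+1\ge0$ if it is matched in $M$, and $0$ otherwise. \qed
\end{proof}

\section{Popular matchings that are neither stable nor dominant}
\label{sec:hardness}

We now prove the main theorem of~\cite{FKPZ19}, in both of its forms.

\begin{theorem}
\label{thm:main}
For a bipartite graph $G$ with strict preference lists, each of the following problems is NP-complete.
\begin{enumerate}
\item[(a)] Does $G$ have a popular matching that is neither stable nor dominant?
\item[(b)] Does $G$ have a popular matching whose size is neither minimum nor maximum among popular matchings?
\end{enumerate}
\end{theorem}

An \emph{implication formula} is a conjunction of clauses $(x_1\to y_1)\vee(x_2\to y_2)$, where $x_1,x_2,y_1,y_2$ are unnegated variables that need not be distinct. A \emph{solution} is an assignment $\sigma$ of values $0,1$ to the variables that satisfies all clauses. Thus each clause must have an index $i\in\{1,2\}$ with $\sigma(x_i)\le\sigma(y_i)$. Both constant assignments are solutions.

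\begin{lemma}
\label{lem:sat}
It is NP-hard to decide whether an implication formula has a non-constant solution.
\end{lemma}
\begin{proof}
The clause above is equivalent to $(x_1\wedge x_2)\to(y_1\vee y_2)$. By repeating a variable, we may also have a single variable on either side of this arrow.

Let $\psi$ be an instance of 3SAT. Let $L$ consist of the literals $p,\bar p$ for all variables $p$ of $\psi$, and regard the members of $L$ as independent variables. For each variable $p$ of $\psi$ and each $\ell\in L$, take the clauses
\[ (p\wedge\bar p)\to\ell \qquad\text{and}\qquad \ell\to(p\vee\bar p). \]
For each clause $\ell_1\vee\ell_2\vee\ell_3$ of $\psi$, take the clause $(\bar\ell_1\wedge\bar\ell_2)\to\ell_3$.

The values of the literals under a satisfying assignment of $\psi$ form a non-constant solution. Conversely, a solution with $p=\bar p=1$ for some $p$ is all-true, and one with $p=\bar p=0$ is all-false. So a non-constant solution gives opposite values to $p$ and $\bar p$ for every $p$. By the clauses of the last kind, it satisfies $\psi$. \qed
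\end{proof}

Let $\Phi$ be an implication formula with $n$ variables and $k$ clauses. We build a graph $G$ on $4n+4k$ nodes (see Fig.~\ref{fig:gadgets}).

\medskip

\noindent{\em Variable gadgets.}
For each variable $x$ there is a path $t_1(x),\,m_1(x),\,m_2(x),\,t_2(x)$, with \emph{tips} $t_1(x),t_2(x)$ and \emph{middle nodes} $m_1(x),m_2(x)$. For $i=1,2$, the preference lists are
\[
m_i(x)\colon\ m_{3-i}(x)\succ\cdots\succ t_i(x)
\qquad\qquad
t_i(x)\colon\ m_i(x)\succ\cdots
\]
where the dots stand for the neighbors in clause gadgets, in any order. The path has two maximal matchings. \emph{State~0} consists of the middle edge, and \emph{state~1} consists of the two outer edges.

\medskip

\noindent{\em Clause gadgets.}
For each clause $c=(x_1\to y_1)\vee(x_2\to y_2)$ there is a 4-cycle $c_1,c_2,c_3,c_4$. For $i=1,2$, it is joined to the variable gadgets by the two \emph{links}
\[ f_i=c_{i+1}\,m_i(x_i)\qquad\text{and}\qquad g_i=c_i\,t_i(y_i). \]
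The preference lists are as follows, with the neighbors along links underlined.
\begin{align*}
&c_1\colon\ c_2\succ c_4\succ\underline{t_1(y_1)}
&&c_2\colon\ c_3\succ\underline{m_1(x_1)}\succ c_1\succ\underline{t_2(y_2)}\\
&c_3\colon\ c_4\succ\underline{m_2(x_2)}\succ c_2
&&c_4\colon\ c_1\succ c_3
\end{align*}
The cycle also has two maximal matchings. \emph{State~1} is $\{c_1c_2,c_3c_4\}$, and \emph{state~2} is $\{c_2c_3,c_4c_1\}$. Thus state $i$ contains $c_ic_{i+1}$, and it gives $c_i$ and $c_{i+2}$ their top choices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={inner sep=2pt}]
\node (t1) at (0,0) {$t_1(x)$};
\node (m1) at (0,1.4) {$m_1(x)$};
\node (m2) at (2,1.4) {$m_2(x)$};
\node (t2) at (2,0) {$t_2(x)$};
\draw[->,thick] (t1)--(m1);
\draw[<->,thick] (m1)--(m2);
\draw[->,thick] (t2)--(m2);
\node (c1) at (6.2,1.4) {$c_1$};
\node (c2) at (7.6,1.4) {$c_2$};
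\node (c3) at (7.6,0) {$c_3$};
\node (c4) at (6.2,0) {$c_4$};
\draw[->,thick] (c1)--(c2);
\draw[->,thick] (c2)--(c3);
\draw[->,thick] (c3)--(c4);
\draw[->,thick] (c4)--(c1);
\node (y1) at (4.4,1.4) {$t_1(y_1)$};
\node (x1) at (9.6,1.4) {$m_1(x_1)$};
\node (y2) at (7.6,2.7) {$t_2(y_2)$};
\node (x2) at (7.6,-1.3) {$m_2(x_2)$};
\draw[dashed] (c1)--node[above]{$g_1$}(y1);
\draw[dashed] (c2)--node[above]{$f_1$}(x1);
\draw[dashed] (c2)--node[right]{$g_2$}(y2);
\draw[dashed] (c3)--node[right]{$f_2$}(x2);
\end{tikzpicture}
\caption{A variable gadget and a clause gadget. Arrows point to top choices, and links are dashed. The first implication is tested along the horizontal line through $c_1c_2$, and the second along the vertical line through $c_2c_3$.}
\label{fig:gadgets}
\end{figure}

The graph $G$ is bipartite: the nodes of the form $c_1,c_3,m_1(x),t_2(x)$ make up one side. We say that a matching \emph{encodes} an assignment $\sigma$ if it contains no link, the gadget of each variable $x$ is in state $\sigma(x)$, and each clause gadget is in one of its two states.

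\subsection{Some popular matchings in $G$}

\begin{lemma}
\label{lem:forward}
Every solution $\sigma$ of $\Phi$ is encoded by a matching that has a witness, and is therefore popular.
\end{lemma}
\begin{proof}
For each clause, choose any $i$ with $\sigma(x_i)\le\sigma(y_i)$ and put its gadget in state $i$. Let $M$ be the resulting matching that encodes $\sigma$. Define $\alpha$ as follows.
\begin{itemize}
\item In the gadget of a variable $x$, the middle nodes get $\sigma(x)$ and the tips get $-\sigma(x)$.
\item In a clause gadget in state $i$, the nodes $c_i,c_{i+2}$ get $-\sigma(x_i)$ and the other two get $\sigma(x_i)$.
\end{itemize}
Then $\alpha$ sums to zero on each gadget. The unmatched nodes are the tips of false variables, and $\alpha$ vanishes on them.

Every edge inside a gadget has slack $0$. Indeed, on an outer edge or a cycle edge the two values of $\alpha$ cancel. So do the two votes, which are $0,0$ if the edge is in $M$ and $+1,-1$ otherwise. On the middle edge of $x$, the values and the votes both add up to $2\sigma(x)$.

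It remains to consider the links. A middle node of $x$ votes for a link exactly when $\sigma(x)=1$, so its share is $1-\sigma(x)$. A tip of $y$ votes for a link exactly when $\sigma(y)=0$, so its share is $\sigma(y)-1$. Now take a clause gadget in state $i$, and let $j=3-i$. Of its four links, only $f_i$ gets a positive vote from its endpoint on the cycle. This gives the following table.
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{6pt}
\begin{array}{c|c|c|c|c}
\text{link}&\text{cycle node}&\text{its share}&\text{other share}&\text{slack}\\ \hline
f_i&c_{i+1}&\sigma(x_i)-1&1-\sigma(x_i)&0\\
g_i&c_i&1-\sigma(x_i)&\sigma(y_i)-1&\sigma(y_i)-\sigma(x_i)\\
f_j&c_{j+1}&1-\sigma(x_i)&1-\sigma(x_j)&2-\sigma(x_i)-\sigma(x_j)\\
g_j&c_j&1+\sigma(x_i)&\sigma(y_j)-1&\sigma(x_i)+\sigma(y_j)
\end{array}
\end{equation}
All four slacks are nonnegative, the second by the choice of $i$. So $\alpha$ is a witness of $M$. \qed
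\end{proof}

\subsection{The converse}

The same table shows that no popular matching uses a link.

\begin{lemma}
\label{lem:links}
If a matching $M$ contains a link, then $\Delta(N,M)\ge2$ for some matching $N$ that encodes a constant assignment.
\end{lemma}
\begin{proof}
Let the link be $f_j$ or $g_j$, and let $i=3-j$. A constant assignment satisfies both implications of every clause. So, for such an assignment, we may put all clause gadgets in state $i$ in the proof of Lemma~\ref{lem:forward}. By~\eqref{eq:table}, the link $f_j$ then has slack $2$ for $\sigma\equiv0$, and the link $g_j$ has slack $2$ for $\sigma\equiv1$. Apply Lemma~\ref{lem:witness} to the corresponding matching $N$ and its witness. \qed
\end{proof}

\begin{lemma}
\label{lem:converse}
Every popular matching $M$ in $G$ encodes a solution of $\Phi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:links}, $M$ contains no link. As $M$ is maximal, it restricts to a maximal matching of each gadget, and so it encodes some assignment $\sigma$.

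Take any clause, and let $i$ be the state of its gadget. Suppose that $\sigma(x_i)=1$ and $\sigma(y_i)=0$. Then the path
\[ t_i(y_i),\quad c_i,\quad c_{i+1},\quad m_i(x_i),\quad t_i(x_i) \]
starts at an unmatched node, and its second and fourth edges are in $M$. Replace them by its first and third edges, $g_i$ and $f_i$. The nodes $t_i(y_i)$, $c_{i+1}$, $m_i(x_i)$ are better off, and only $c_i$ and $t_i(x_i)$ are worse off. This contradicts the popularity of $M$. Hence $\sigma(x_i)\le\sigma(y_i)$, and the clause is satisfied. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:forward} and~\ref{lem:converse}, every popular matching encodes a solution, and every solution is encoded by a popular matching. Let $M$ be a popular matching that encodes $\sigma$. Its size is $n+2k+\sum_x\sigma(x)$, and there are three cases.
\begin{itemize}
\item Suppose $\sigma\equiv0$. Then $M$ is a popular matching of minimum size. No link $g_i$ blocks $M$, since $c_i$ prefers its partner. Every other edge has an endpoint that is matched to its top choice. So $M$ is stable.
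\item Suppose $\sigma\equiv1$. Then $M$ is perfect, so it is dominant and has maximum size.
\item Suppose $\sigma$ is not constant. The middle edge of a true variable blocks $M$, so $M$ is not stable. The two constant solutions give a smaller and a larger popular matching, so $M$ has intermediate size. Since $M$ cannot beat the larger one, it is not dominant.
\end{itemize}
Thus the answer to each of (a) and (b) is ``yes'' exactly when $\Phi$ has a non-constant solution. By Lemma~\ref{lem:sat}, both problems are NP-hard.

For membership in NP, let $M$ be a matching in any instance. Give each edge $uv$ the weight $\vote_u(v,M)+\vote_v(u,M)$ plus the number of its endpoints that $M$ matches. Every matching $N$ then has weight $\Delta(N,M)+2|M|$, so one maximum weight matching computation decides whether $M$ is popular. A certificate for~(a) consists of a popular matching $M$, an edge that blocks it, and a larger matching that $M$ does not beat. A certificate for~(b) consists of three popular matchings of different sizes. \qed

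\section{Related hardness results}
\label{sec:related}

Add to the 3SAT instance $\psi$ a variable $p$ that occurs in none of its clauses, and write $q=\bar p$. Build $\Phi$ and $G$ as before. The proof of Lemma~\ref{lem:sat} shows that
\begin{equation}
\label{eq:pq}
\psi\text{ is satisfiable}\iff\Phi\text{ has a solution with }\sigma(p)=1,\ \sigma(q)=0.
\end{equation}

\subsection{Forced elements, forbidden elements, and weights}

\begin{corollary}[\cite{FKPZ19}]
In bipartite graphs, it is NP-hard to decide whether some popular matching meets two given constraints. This holds for each fixed pair of types in which the first constraint is a forced edge, a forbidden edge, or a forced node, and the second is a forced edge, a forbidden edge, or a forbidden node.

With edge weights in $\{0,1\}$, it is NP-hard to find a popular matching of minimum weight, and to approximate the maximum weight within a factor better than $1/2$.
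\end{corollary}
\begin{proof}
We use~\eqref{eq:pq} with Lemmas~\ref{lem:forward} and~\ref{lem:converse}. In the gadget of $p$, we can express $\sigma(p)=1$ by forcing an outer edge, forbidding the middle edge, or forcing a tip to be matched. In the gadget of $q$, we can express $\sigma(q)=0$ by forcing the middle edge, forbidding an outer edge, or forbidding a tip to be matched.

Put weight $1$ on the two forbidden edges and $0$ elsewhere. Then the minimum is $0$ exactly when $\psi$ is satisfiable. If instead we put weight $1$ on the two forced edges, the maximum is $2$ when $\psi$ is satisfiable and at most $1$ otherwise. \qed
\end{proof}

\subsection{Popular matchings in non-bipartite graphs}

In a non-bipartite graph, the two conditions in~\eqref{eq:pq} can be built into the instance. We adapt two devices of~\cite{FKPZ19}: merging two nodes from opposite sides, and attaching a triangle with cyclic preferences.

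Let $G'$ be obtained from $G$ by merging $t_1(q)$ and $t_2(q)$ into one node $z$, which ranks its neighbors arbitrarily. The two tips have no common neighbor, and $z$ takes their place in all other lists. We identify the edges of $G'$ with those of $G$, so every matching in $G'$ is also a matching in $G$. Let $H$ be obtained from $G'$ by adding four nodes with the lists
\[
d_0\colon d_1\succ t_1(p)\qquad
d_1\colon d_2\succ d_3\succ d_0\qquad
d_2\colon d_3\succ d_1\qquad
d_3\colon d_1\succ d_2,
\]
and appending $d_0$ to the list of $t_1(p)$.

\begin{theorem}[\cite{FKPZ19,GMSZ21}]
It is NP-hard to decide whether a graph with strict preference lists has a popular matching.
\end{theorem}
\begin{proof}
We show that $H$ has a popular matching exactly when $\Phi$ has a solution as in~\eqref{eq:pq}.

Given such a solution, take the matching and the witness from Lemma~\ref{lem:forward}. Both tips of $q$ are unmatched, so merging them and setting $\alpha(z)=0$ changes no slack. Add $d_0d_1$ and $d_2d_3$ to the matching, and set $\alpha(d_1)=\alpha(d_3)=1$ and $\alpha(d_0)=\alpha(d_2)=-1$. Since $t_1(p)$ has its top choice and $\alpha(t_1(p))=-1$, all five new edges have slack $0$. By Lemma~\ref{lem:witness}, this matching is popular in $H$.

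Conversely, let $M^*$ be popular in $H$. If $v$ is the top choice of some node $u$, then $v$ is matched; otherwise moving $u$ to $v$ would win two votes and lose at most one. So $m_1(q),m_2(q),d_1,d_2,d_3$ are all matched, which forces $d_0d_1,d_2d_3\in M^*$. The tip $t_1(p)$ is matched too, as otherwise replacing these two edges by $t_1(p)d_0$ and $d_1d_3$ would win by three votes to two. The matching $M=M^*\setminus\{d_0d_1,d_2d_3\}$ is popular in $G'$, since a matching that beats it would extend to one that beats $M^*$.

Suppose that $M$ contains a link. Take $N$ as in Lemma~\ref{lem:links}, so that $\Delta(N,M)\ge2$ in $G$.
\begin{itemize}
\item If $N$ encodes the all-false assignment, then it is a matching in $G'$. It beats $M$ there as well, because the vote of $z$ is the sum of the votes of the two tips.
\item If $N$ encodes the all-true assignment, then the gadget of $q$ contributes $0$ to $\Delta(N,M)$. Indeed, for $i=1,2$, either $m_i(q)t_i(q)\in M$, or $t_i(q)$ prefers $N$ while $m_i(q)$ prefers $M$. Switching this gadget to state~0 turns $N$ into a matching $N'$ in $G'$. Nodes outside the gadget vote as before, and inside it only $z$ can prefer $M$ to $N'$. So $\Delta(N',M)\ge1$ in $G'$.
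\end{itemize}
Both cases contradict the popularity of $M$ in $G'$, so $M$ contains no link.

As $m_1(q)$ and $m_2(q)$ are both matched, they are matched to each other. By maximality, $M$ encodes an assignment $\sigma$, and we have $\sigma(q)=0$ and $\sigma(p)=1$. The exchange in the proof of Lemma~\ref{lem:converse} involves at most one tip of $q$, so it is also valid in $G'$. Hence $\sigma$ is a solution. \qed
\end{proof}

\end{document}
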